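\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Curl-free CKN inequalities with arbitrary weights]{Caffarelli-Kohn-Nirenberg inequalities for curl-free vector fields with arbitrary weights: best constants and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

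\begin{abstract}
Cazacu, Flynn and Lam found the best constant in the $L^2$-Caffarelli-Kohn-Nirenberg inequality for curl-free vector fields under the hypothesis $(N/2-a)^2\geq N+1$. We determine the best constant and all minimizers for every $N\geq2$ and all exponents $a,b$ with $b\neq a+1$. The constant is the smaller of the radial constant and the reciprocal of the top eigenvalue of an explicit positive kernel built from Gamma functions.

We also find the exact shape of the symmetry breaking region. It lies in the strip $(N/2-a)^2<N+1$, between two curves $b_-(a)<a+1<b_+(a)$ which meet at the edges of the strip. Radial and nonradial minimizers coexist exactly on these curves. The region is bounded if and only if $N\geq3$.
\end{abstract}
\subjclass[2020]{26D10, 26D15, 46E35, 45C05}
\keywords{Caffarelli-Kohn-Nirenberg inequalities, curl-free vector fields, sharp constants, minimizers, symmetry breaking}
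\maketitle

\section{Introduction}

This paper has two goals.
\begin{enumerate}[a).]
\item For all $N\geq2$ and $a,b\in\R$, we determine the best constant $C(N,a,b)$ and the minimizers in the Caffarelli-Kohn-Nirenberg (CKN) inequality
\begin{equation}\label{CKN}
\int_{\R^N}\frac{|\nabla\bU|^2}{|x|^{2a}}\,dx\int_{\R^N}\frac{|\bU|^2}{|x|^{2b}}\,dx\geq C^2(N,a,b)\left(\int_{\R^N}\frac{|\bU|^2}{|x|^{a+b+1}}\,dx\right)^2
\end{equation}
for curl-free vector fields $\bU\in C_0^\infty(\R^N\setminus\{0\})^N$.
\item We describe the set of parameters for which the minimizers fail to be radial, that is, of the form $f(|x|)x$.
\end{enumerate}

\paragraph{\textbf{State of the art.}}
The scalar version of \eqref{CKN} belongs to the family introduced in \cite{CKN}. Its best constant is known for all exponents by the work of Catrina and Costa \cite{CC}, and its minimizers are radial. For curl-free fields, Cazacu, Flynn and Lam \cite{CFL23} proved that, if $b\neq a+1$ and
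\begin{equation}\label{hyp}
\left(\frac N2-a\right)^2\geq N+1,
\end{equation}
then $C(N,a,b)$ is attained by radial fields and equals
\begin{equation}\label{C0}
C_0=\sqrt{\left(1-\frac N2+a\right)^2+N-1}+\frac{|a-b+1|}{2}.
\end{equation}
Duong and Nguyen \cite{DN} recently obtained a stability estimate when \eqref{hyp} is strict. On the line $b=a+1$, \eqref{CKN} is a Hardy-Leray inequality. Hamamoto and Takahashi \cite{HT} computed its best constant for all $a$, and it is smaller than $C_0$ exactly when \eqref{hyp} fails. We therefore assume $b\neq a+1$ in our theorems.

\medskip
\paragraph{\textbf{The excluded strip.}}
When \eqref{hyp} fails and $b\ne a+1$, the best constant was known, as far as we are aware, only at two points. The first is $(a,b)=(0,-1)$, the Heisenberg uncertainty principle, for which $C=C_0$ in every dimension \cite{CFL22}. The second is $(a,b)=(0,0)$, the hydrogen uncertainty principle. There Chen and Tang discovered that $C<C_0$ for $N=2,3$ (see the account in \cite{HY1}), and Huang and Ye \cite{HY1} proved that $C=C_0$ for $N=4$. The constants for $N=2,3$ were then characterized by Jleli and Samet \cite{JS} through a Hilbert-Schmidt matrix, and by Huang and Ye \cite{HY2} through continued fractions. Both papers use Laguerre expansions adapted to $a=b=0$, and they are the results closest to ours.

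We treat the whole strip. The resulting picture resembles that of the Sobolev type CKN inequalities, where symmetry is decided by the Felli-Schneider curve \cite{FS,DEL}. Here, however, symmetry is lost through a competition between two spherical harmonic sectors.

The cylindrical variables below come from \cite{HT,CFL23}, and the radial sector is handled by expanding a square as in \cite{CFL23}. For $a=b=0$, the passage to an additive inequality and the reduction to the first spherical harmonic appear in \cite{HY1,JS}. We add two ingredients. First, a Mellin multiplier turns the fourth order problem in the first harmonic into an eigenvalue problem for a positive kernel. This kernel is a Birman-Schwinger operator for a functional difference operator of the kind studied by Laptev and Schimmer \cite{LS}. Second, a Wronskian argument in a complex strip shows that the two competing constants can cross only once on each side of the line $b=a+1$.

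\section{Main results}

Denote the three integrals in \eqref{CKN}, from left to right, by $A(\bU)$, $B(\bU)$ and $D(\bU)$. Let $\cE_{a,b}$ be the space of real curl-free fields $\bU\in H^1_{\rm loc}(\R^N\setminus\{0\})^N$ such that $A(\bU)+B(\bU)<\infty$ and, if $a\neq\frac N2-1$, also $|x|^{-a-1}\bU\in L^2$. It contains the curl-free fields of the space $X_{a,b}(\R^N)$ used in \cite{CFL23}; see Section \ref{s:pre}.

We use the following notation throughout:
\begin{gather*}
n=N-1,\qquad \lambda=2-\frac N2+a,\qquad \ep=|a-b+1|,\qquad h=\frac\ep2,\\
\sg=\operatorname{sgn}(a-b+1),\qquad \Lambda=\sg\lambda,\qquad q=|\lambda-1|,\qquad p=\sqrt{\lambda^2+3n},\\
\kappa=\sqrt{q^2+n},\qquad m=\sqrt{(\Lambda-h)^2+n},\qquad r=\sqrt{(\Lambda-\ep)^2+n}.
\end{gather*}
Thus $C_0=\kappa+h$. For $s\geq0$ put
\[
\cM_s(\zeta)=(2\ep)^{\frac12+\frac{i\zeta}{\ep}}\,\frac{\Gamma\big(\frac34+\frac{s+i\zeta}{2\ep}\big)}{\Gamma\big(\frac14+\frac{s-i\zeta}{2\ep}\big)},\qquad \Omega_s(\zeta)=\cM_s(\zeta)\cM_s(-\zeta),
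\]
so that $\Omega_s=|\cM_s|^2$ on $\R$. Define on $L^2(\R)$ the operators
\begin{equation}\label{T}
Sf(\xi)=\int_\R\frac{f(\xi')\,d\xi'}{2\ep\cosh\frac{\pi(\xi-\xi')}{2\ep}},\qquad T=\sqrt w\,S\sqrt w,\qquad\text{where } w(\xi)=\frac{\xi^2+m^2}{\Omega_p\Omega_q\Omega_r(\xi)},
\end{equation}
and set
\[
C_1=\frac1{\|T\|}.
\]
By Lemma \ref{l:T} below, the equation $\phi=C_1S(w\phi)$ has a unique positive solution $\phi\in L^2(\R)$ with $\int w\phi^2=1$. With it we form
\[
\varphi_*(t)=e^{-ht}\int_\R\frac{\phi(\xi)\,e^{it\xi}}{\cM_p(\xi)\cM_q(\xi)\cM_r(-\xi)}\,d\xi
\]
and the curl-free fields
\[
\bU_{\rm rad}(x)=|x|^{\lambda-2+\sg\kappa}e^{-|x|^{a-b+1}/\ep}\,x,\qquad
\bU_y(x)=\nabla\Big(|x|^{\lambda-1}\varphi_*(\sg\ln|x|)\,y\cdot x\Big),\quad y\in\R^N .
\]

\begin{theorem}\label{T1}
Let $N\geq2$ and $b\neq a+1$. Then
\[
C(N,a,b)=\min\{C_0,C_1\},
\]
and \eqref{CKN} holds with this constant on $\cE_{a,b}$. Equality occurs in $\cE_{a,b}$ exactly for the fields
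\[
\gamma\,\bU_{\rm rad}(\beta x)+\bU_y(\beta x),\qquad \beta>0,\quad \gamma\in\R,\quad y\in\R^N,
\]
where $y=0$ if $C_0<C_1$, and $\gamma=0$ if $C_1<C_0$.
\end{theorem}

The second theorem decides which of the two constants is smaller.

\begin{theorem}\label{T2}
Let $N\geq2$ and $b\neq a+1$.

(1) If $(N/2-a)^2\geq N+1$, then $C_0<C_1$.

(2) If $(N/2-a)^2<N+1$, there are $b_-(a)<a+1<b_+(a)\leq+\infty$, depending only on $N$ and $a$, such that
\[
\begin{cases}
C_1<C_0&\text{if } b_-(a)<b<b_+(a),\\
C_1=C_0&\text{if } b=b_\pm(a),\\
C_1>C_0&\text{otherwise.}
\end{cases}
\]
Both are finite, except that $b_+(0)=+\infty$ when $N=2$. The functions $b_\pm$ are continuous with values in $\R\cup\{+\infty\}$, and real analytic for $a\neq\frac N2-1$. Moreover $b_\pm(a)-(a+1)\to0$ as $a\to\frac N2\pm\sqrt{N+1}$, for all choices of signs.
\end{theorem}

Hence \eqref{hyp} is necessary and sufficient for $C_0$ to be the best constant for all $b$. The constant $C_1$ and the curves $b_\pm$ are specified through the operator $T$, and we do not claim elementary formulas for them. They can, however, be located by algebraic tests. Put
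\[
M=\lambda^2+n,\qquad K=M-\ep\Lambda=m^2-h^2,\qquad \Theta=\ep^2+2r^2 .
\]

\begin{theorem}\label{T3}
Let $N\geq2$ and $b\neq a+1$.

(1) If $K\leq0$ or $q^2\Theta\geq K^2$, then $C_1>C_0$.

(2) If $(s_1,s_2,s_3)$ is any ordering of $(p,q,r)$, then $C_1$ lies between
\[
s_1+s_2-s_3+3h\qquad\text{and}\qquad\frac{(s_1+h)(s_2+h)(s_3-h)}{m^2},
\]
and strictly between them unless they coincide.
\end{theorem}

As a first consequence, the weighted Heisenberg uncertainty principle of \cite{CFL23} needs no hypothesis on the weight.

\begin{corollary}\label{c1}
For every $N\geq2$, $a\neq-1$ and $\bU\in\cE_{a,-a-1}$,
\[
\int_{\R^N}\frac{|\nabla\bU|^2}{|x|^{2a}}\,dx\int_{\R^N}|x|^{2a+2}|\bU|^2\,dx\geq\big(\kappa+|a+1|\big)^2\left(\int_{\R^N}|\bU|^2\,dx\right)^2 .
\]
The constant is sharp, and equality holds only for the multiples of dilates of $\bU_{\rm rad}$.
\end{corollary}

Taking $a=0$ and $\bU=\nabla u$, we settle the dimensions left out of the second order inequality of \cite{CFL23}.

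\begin{corollary}\label{c2}
Let $N\in\{2,3,4\}$. The inequality
\[
\int_{\R^N}|\Delta u|^2\,dx\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2b}}\,dx\geq\left(\frac{N+|1-b|}{2}\right)^2\left(\int_{\R^N}\frac{|\nabla u|^2}{|x|^{b+1}}\,dx\right)^2
\]
holds for all $u\in C_0^\infty(\R^N\setminus\{0\})$ if and only if $b\notin(b_-(0),b_+(0))$. For $N=2,3$ one has $-1<b_-(0)<0$, and for $N=4$ one has $0<b_-(0)<1<b_+(0)<2$. For $N=2$ the inequality fails for every $b\geq0$.
\end{corollary}

\section{Preliminary}\label{s:pre}

\subsection{Cylindrical variables}
Let $t=\sg\ln|x|$, $\sigma=x/|x|$, $\bV=|x|^{1-\lambda}\bU$ and $\ell=\sg(\lambda-1)$, so that $|\ell|=q$. With integrals taken over $\R\times\Sph$,
\begin{equation}\label{cyl}
A=\int|\partial_t\bV+\ell\bV|^2+|\nabla_\sigma\bV|^2,\qquad B=\int e^{2\ep t}|\bV|^2,\qquad D=\int e^{\ep t}|\bV|^2 .
\end{equation}
The extra condition defining $\cE_{a,b}$ says that $\bV\in L^2$ if $q>0$. So on $\cE_{a,b}$ we may replace $|\partial_t\bV+\ell\bV|^2$ by $|\partial_t\bV|^2+q^2|\bV|^2$ in \eqref{cyl}. Fields in $X_{a,b}(\R^N)$ satisfy $A+B<\infty$ and $\bV\to0$ as $t\to\pm\infty$. Integrating by parts on $|t|<R$ and letting $R\to\infty$ gives $q^2\int|\bV|^2\leq A$ for them, so the curl-free ones lie in $\cE_{a,b}$.

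Every $\bU\in\cE_{a,b}$ is the gradient of some $u\in H^2_{\rm loc}(\R^N\setminus\{0\})$. For $N\geq3$ the domain is simply connected. For $N=2$, a nonzero circulation around the origin would give $\int_{\mathbb S^1}|\bV|^2\geq c|x|^{-2\lambda}$ with $c>0$, and hence $B=\infty$.

Expand $u$ in an orthonormal basis of spherical harmonics. Consider one term $|x|^\lambda\varphi(t)Y(\sigma)$, where $Y$ has degree $k$ and eigenvalue $\mu=k(k+N-2)$. It corresponds to
\[
\bV=vY\sigma+\varphi\nabla_\sigma Y,\qquad v=\sg(\varphi'+\Lambda\varphi).
\]
We have $|\nabla_\sigma\bV|^2=(v-\varphi)^2|\nabla_\sigma Y|^2+|vY\,\mathrm{Id}+\varphi\nabla^2_\sigma Y|^2$, and Bochner's formula gives $\int_{\Sph}|\nabla_\sigma^2Y|^2=\mu^2-(n-1)\mu$. Therefore
\begin{equation}\label{ang}
\begin{aligned}
\int_{\Sph}|\bV|^2&=v^2+\mu\varphi^2,\\
\int_{\Sph}|\nabla_\sigma\bV|^2&=n(v^2+\mu\varphi^2)+\mu\big[(v-2\varphi)^2+(\mu-2N)\varphi^2\big].
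\end{aligned}
\end{equation}
The same computation shows that different harmonics are orthogonal for $A$, $B$ and $D$. Each of these three quantities is thus the sum of the contributions of the individual terms.

\subsection{Gamma quotients}
Let $\Sigma=\{|\im\zeta|\leq h\}$ and $s\geq0$. The function $\cM_s$ is holomorphic near $\Sigma$. It has no zero in $\Sigma$, except for a simple zero at $-ih$ when $s=0$. From $\Gamma(z+1)=z\Gamma(z)$ we get, for real $\xi$,
\begin{equation}\label{bdry}
|\cM_s(\xi-ih)|^2=\xi^2+s^2,\qquad|\cM_s(\xi+ih)|=1,\qquad|\Omega_s(\xi\pm ih)|^2=\xi^2+s^2 .
\end{equation}
By Stirling's formula, $|\cM_s(\xi+iy)|\asymp|\xi|^{1/2-y/\ep}$ and $\Omega_s'/\Omega_s=O(1/|\xi|)$ as $|\xi|\to\infty$ in $\Sigma$. The Poisson formula for the middle line of $\Sigma$, applied to $\ln|\Omega_s|$, gives
\begin{equation}\label{poisson}
\ln\Omega_s=\tfrac12P*\ln(\xi^2+s^2)\quad\text{on }\R,\qquad P(\xi)=\frac1{\ep\cosh(\pi\xi/\ep)} .
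\end{equation}
For $s\geq-\ep$ let
\[
\gamma_s(\zeta)=\Gamma\Big(\frac34+\frac{s+i\zeta}{2\ep}\Big)\Gamma\Big(\frac34+\frac{s-i\zeta}{2\ep}\Big).
\]
For $s\geq0$ we have $\Omega_s=2\ep\gamma_s/\gamma_{s-\ep}$, and the functional equation of $\Gamma$ yields
\begin{gather}
\frac{\gamma_s(\zeta-i\ep)}{\gamma_s(\zeta)}=\frac{s+h+i\zeta}{\Omega_s(\zeta)},\qquad
\frac{\gamma_{s-\ep}(\zeta)}{\gamma_{s-\ep}(\zeta-i\ep)}=\frac{s-h-i\zeta}{\Omega_s(\zeta)},\label{shift}\\
\Omega_{s+h}(\zeta)\,\Omega_{s-h}(\zeta)=\zeta^2+s^2\qquad\text{if }s\geq h.\label{pair}
\end{gather}

\subsection{The operator $T$}
The operator $S$ is the Fourier multiplier with symbol $1/\cosh(\ep t)$. Suppose that $f$ is real on $\R$, and holomorphic and exponentially decaying near $\{|\im\zeta|\leq\ep\}$. Then
\begin{equation}\label{Sinv}
S^{-1}f(\xi)=\tfrac12\big(f(\xi+i\ep)+f(\xi-i\ep)\big)=\re f(\xi-i\ep).
\end{equation}

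\begin{lemma}\label{l:T}
(1) The operator $T$ is nonnegative and Hilbert-Schmidt. Its norm is a simple eigenvalue, with an even positive eigenfunction $\sqrt w\,\phi$, where $\phi=C_1S(w\phi)$.

(2) The function $\phi$ extends holomorphically to $|\im\zeta|<3h$ and decays exponentially on closed substrips.

(3) For each $\sg$, $C_1$ is continuous in $(a,\ep)\in\R\times(0,\infty)$, real analytic in $\ep$, and jointly real analytic where $a\neq\frac N2-1$.

(4) If $0<f\in L^2(\R)$ satisfies $f=S(\tilde wf)$ with $\tilde w$ real and bounded, then
\begin{equation}\label{compare}
\int_\R(\tilde w-C_1w)f\phi\,d\xi=0 .
\end{equation}
\end{lemma}

\begin{proof}
(1) We have $w\asymp(1+|\xi|)^{-1}\in L^2$ and $S\geq0$. The kernel of $T$ is strictly positive, so the Perron-Frobenius theorem \cite[Theorem XIII.43]{RS} applies. The eigenfunction is even because it is unique up to a factor.

(2) The function $\phi$ is bounded. Fix $0<\theta<\pi/(2\ep)$ and let $\omega_j=\min\{e^{\theta|\xi|},j\}$. Since $\omega_j(\xi)\leq e^{\theta|\xi-\xi'|}\omega_j(\xi')$ and $w\to0$ at infinity,
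\[
\|\omega_j\phi\|_\infty\leq c\|\omega_jw\phi\|_\infty\leq c'+\tfrac12\|\omega_j\phi\|_\infty ,
\]
with $c,c'$ independent of $j$. Hence $\phi=O(e^{-\theta|\xi|})$. The kernel of $S$ is holomorphic for $|\im\zeta|<\ep$, so $\phi$ extends to this strip with the same decay on closed substrips. Now $w\phi$ is holomorphic for $|\im\zeta|<h$, and shifting the contour in $\phi=C_1S(w\phi)$ gives the claim.

(3) The substitution $\xi=\ep y$ makes the kernel of $S$ independent of $\ep$ and replaces $w$ by $w(\ep y)$. By Stirling's formula, $\sqrt{w(\ep\,\cdot)}\in L^\infty$ depends analytically on $(p,q,r,m,\ep)$, also near $q=0$. The claim follows from analytic perturbation theory for a simple isolated eigenvalue \cite[Chapter VII]{Kato}.

(4) Since $S$ is symmetric, $C_1\int w\phi f=C_1\int w\phi\,S(\tilde wf)=\int\phi\,\tilde wf$.
\end{proof}

\section{The best constant and the minimizers-Proof of Theorem \ref{T1}}

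Translating $\bV$ in $t$ amounts to dilating $\bU$ and multiplying it by a constant. It multiplies $A,B,D$ by $1,c^2,c$ respectively, where $c>0$ is arbitrary. Hence $AB\geq C^2D^2$ holds on a dilation invariant class of fields if and only if
\begin{equation}\label{lin}
A+B\geq2CD
\end{equation}
does. The equality cases of the former are the dilates of those of \eqref{lin}. We study \eqref{lin} one harmonic at a time.

\begin{lemma}\label{l:rad}
For fields in $\cE_{a,b}$ of degree $k\neq1$ we have $A+B\geq2C_0D$. Equality holds only for the multiples of $\bU_{\rm rad}$.
\end{lemma}

\begin{proof}
Here $\mu=0$ or $\mu\geq2N$, so the last term in \eqref{ang} is nonnegative. Thus $A\geq\int|\partial_t\bV|^2+\kappa^2|\bV|^2$, with equality if $k=0$. In particular $\bV$, $\partial_t\bV$ and $e^{\ep t}\bV$ are in $L^2$, and an integration by parts gives
\[
A+B-(2\kappa+\ep)D\geq\int\big|\partial_t\bV+(e^{\ep t}-\kappa)\bV\big|^2 .
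\]
The right side vanishes only if $\bV$ is $v_0(t)=\exp(\kappa t-e^{\ep t}/\ep)$ times a function of $\sigma$. For $k=0$ this gives the multiples of $\bU_{\rm rad}$. For $k\geq2$, equality requires both that $\varphi$ be a multiple of $v_0$ and that $v=2\varphi$. Since $v_0'/v_0$ is not constant, $\varphi=0$.
\end{proof}

\begin{lemma}\label{l:one}
For fields in $\cE_{a,b}$ of degree $k=1$ we have $A+B\geq2C_1D$. Equality holds exactly when $\varphi$ is a multiple of $\varphi_*$. The constant $C_1$ is also optimal among the profiles $\varphi\in C_0^\infty(\R)$.
\end{lemma}

\begin{proof}
Now $\mu=n$. With $g=\varphi'+\ell\varphi=\sg(v-\varphi)$, the second line of \eqref{ang} equals $2ng^2$, so
\[
A=\int_\R(g'+\Lambda g)^2+3ng^2=\int_\R g'^2+p^2g^2 .
\]
Put $\eta=q\varphi-\varphi'$. If $q>0$, then $\varphi\in H^2(\R)$ and $|\hat\eta|=|\hat g|$. If $q=0$, then $\eta=-g$. In both cases $A=\int\eta'^2+p^2\eta^2$. Next, $B<\infty$ means that $\psi=e^{\ep t}\varphi\in H^1(\R)$, and then $B=\int\psi'^2+r^2\psi^2$ and $e^{\ep t}\eta=(q+\ep)\psi-\psi'$. It follows that the admissible profiles are exactly
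\[
\varphi(t)=\int_t^\infty e^{q(t-t')}\eta(t')\,dt',\qquad \eta\in H^1(\R),\quad e^{\ep t}\eta\in L^2(\R).
\]
We allow complex $\eta$, which does not change the best constant.

Let $G(\zeta)=(2\pi)^{-1/2}\int e^{ht}\eta(t)e^{-i\zeta t}dt$. By the Paley-Wiener theorem, $\eta$ is admissible if and only if $G$ belongs to the Hardy space $H^2(\Sigma)$ and $\xi\,G(\xi-ih)\in L^2$. The Fourier transform of $e^{ht}\varphi$ is $G/(q+h-i\xi)$. Plancherel's theorem gives
\begin{gather*}
A=\int_\R(\xi^2+p^2)|G(\xi-ih)|^2d\xi,\qquad B=\int_\R\frac{\xi^2+r^2}{\xi^2+(q+\ep)^2}|G(\xi+ih)|^2d\xi,\\
D=\int_\R\frac{\xi^2+m^2}{\xi^2+(q+h)^2}|G(\xi)|^2d\xi .
\end{gather*}
Define
\[
F=\cN G,\qquad\cN(\zeta)=\frac{\cM_p(\zeta)\cM_q(\zeta)\cM_r(-\zeta)}{q+h-i\zeta}.
\]
The function $\cN$ is holomorphic and has no zeros on $\Sigma$, also when $q=0$. Moreover $|\cN(\xi+iy)|\asymp(1+|\xi|)^{1/2-y/\ep}$ there. By \eqref{bdry},
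\[
A=\int_\R|F(\xi-ih)|^2d\xi,\qquad B=\int_\R|F(\xi+ih)|^2d\xi,\qquad D=\int_\R w|F|^2d\xi .
\]

The map $\eta\mapsto F$ is a bijection onto $H^2(\Sigma)$. Indeed, for admissible $\eta$ we have $F/(\zeta+i\ep)\in H^2(\Sigma)$, and $F$ has square integrable boundary values, so $F\in H^2(\Sigma)$ by Paley-Wiener. Conversely, if $F\in H^2(\Sigma)$, then $G=F/\cN\in H^2(\Sigma)$ because $1/\cN$ is bounded, and $\xi\,G(\xi-ih)\in L^2$.

By Paley-Wiener again, $H^2(\Sigma)$ is the domain of $S^{-1/2}$, and $A+B=2\|S^{-1/2}F\|_2^2$. Consequently
\[
\inf\frac{A+B}{2D}=\frac1{\|\sqrt w\,S^{1/2}\|^2}=\frac1{\|T\|}=C_1 .
\]
The infimum is attained exactly when $F=C_1S(wF)$, that is, when $F$ is a multiple of $\phi$. This gives the profile $\varphi_*$, which is real because $\phi$ is even and $\cM_s(-\xi)=\overline{\cM_s(\xi)}$.

Finally, $C_0^\infty(\R)$ is dense among the admissible profiles for the norm $(A+B)^{1/2}$, by cutting off on $R<|t|<2R$ and mollifying. When $q=0$, the only delicate error term is $R^{-2}\int_{R<|t|<2R}\varphi^2$. It tends to zero because $\varphi/t\in L^2(\{|t|>1\})$ by Hardy's inequality.
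\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Summing Lemmas \ref{l:rad} and \ref{l:one} over the harmonics gives \eqref{lin} on $\cE_{a,b}$ with $C=\min\{C_0,C_1\}$. Equality holds if and only if it holds for every term, which yields the stated list of minimizers. Radial cutoffs of $\bU_{\rm rad}$ are curl-free. Together with the last assertion of Lemma \ref{l:one}, they show that the constant is optimal for smooth compactly supported fields.
\end{proof}

\section{Algebraic criteria-Proof of Theorem \ref{T3}}

Write $z=\xi^2$ and
\[
\Delta(z)=\big(z+(m+h)^2\big)\big(z+(m-h)^2\big)=(z+K)^2+\ep^2z .
\]
Direct computation gives $M+r^2=2K+\ep^2$ and $Mr^2=K^2+n\ep^2$, that is,
\begin{equation}\label{Delta}
(z+M)(z+r^2)=\Delta+n\ep^2 .
\end{equation}
If $K>0$, then $m>h$, and \eqref{pair}, \eqref{bdry} and \eqref{poisson} show that
\begin{equation}\label{Omega}
w=\frac1\Omega,\qquad\Omega=\frac{\Omega_p\Omega_q\Omega_r}{\Omega_{m+h}\Omega_{m-h}},\qquad|\Omega(\xi\pm ih)|^2=\tau(\xi),\qquad\ln\Omega=\tfrac12P*\ln\tau,
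\end{equation}
where $\tau=(z+q^2)(z+p^2)(z+r^2)/\Delta$. Since $p^2=M+2n$, \eqref{Delta} gives
\begin{equation}\label{tau}
\tau=\frac{(z+q^2)(z+p^2)}{z+M}\Big(1+\frac{n\ep^2}{\Delta}\Big)=(z+q^2)\Big(1+n\frac{2z+\Theta}{\Delta}\Big)=z+\kappa^2+n\frac{Q(z)}{\Delta},
\end{equation}
with
\[
Q(z)=z^2+2(q^2-\ep d)z+q^2\Theta-K^2,\qquad d=\Lambda-\ep .
\]

\begin{proof}[Proof of Theorem \ref{T3}]
We begin with (2). For any $s_1,s_2,s_3\geq0$, the function $f=\gamma_{s_1}\gamma_{s_2}/\gamma_{s_3-\ep}$ is positive on $\R$, and holomorphic and exponentially decaying near $\{|\im\zeta|\leq\ep\}$. By \eqref{shift},
\[
\frac{f(\xi-i\ep)}{f(\xi)}=\frac{(s_1+h+i\xi)(s_2+h+i\xi)(s_3-h-i\xi)}{\Omega_{s_1}\Omega_{s_2}\Omega_{s_3}} .
\]
Taking real parts and using \eqref{Sinv}, we find $f=S(\tilde wf)$ with
\begin{equation}\label{exact}
\tilde w=\frac{X\xi^2+Y}{\Omega_{s_1}\Omega_{s_2}\Omega_{s_3}},\qquad X=s_1+s_2-s_3+3h,\quad Y=(s_1+h)(s_2+h)(s_3-h).
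\end{equation}
If the $s_j$ are $p,q,r$ in some order, \eqref{compare} says that $(X-C_1)\xi^2+(Y-C_1m^2)$ has mean zero against a positive density. This proves (2).

We now prove (1).

\textbf{Case 1:} $K\leq0$. Then $m+h\leq\ep$. By \eqref{Delta}, $p^2+r^2>n+(m+h)^2$ and $p^2r^2>n\ep^2\geq n(m+h)^2$. Hence
\[
(z+p^2)(z+r^2)>(z+n)\big(z+(m+h)^2\big),
\]
and \eqref{poisson} gives $\Omega_p\Omega_r>\Omega_{\sqrt n}\,\Omega_{m+h}$ on $\R$. Use \eqref{exact} with $(s_1,s_2,s_3)=(q,\sqrt n,m+h)$ and put $c=q+\sqrt n+h$. Since $m\leq h$,
\[
X=c+h-m\geq c,\qquad Y=(q+h)(\sqrt n+h)m\geq chm\geq cm^2 .
\]
So $\tilde w>cw$, and \eqref{compare} gives $C_1>c\geq\kappa+h=C_0$.

\textbf{Case 2:} $K>0$ and $q^2\Theta\geq K^2$. We claim that $q^2\geq\ep d$. Suppose not. Then $d>0$ and $\ep+d=\Lambda\leq q+1<\sqrt{\ep d}+1$, so that $\frac34\ep\leq\ep-\sqrt{\ep d}+d<1$. Since $K=r^2+\ep d$ and $r^2\geq n\geq1$,
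\[
K^2-q^2\Theta>(r^2+\ep d)^2-\ep d(\ep^2+2r^2)=r^4-\ep^2d(\ep-d)\geq1-\frac{\ep^4}4>0,
\]
a contradiction. Thus $Q(z)>0$ for $z>0$. By \eqref{tau}, \eqref{Omega} and \eqref{poisson}, $w<1/\Omega_\kappa$. On the other hand, \eqref{shift} and \eqref{Sinv} give $\gamma_\kappa=S(C_0\gamma_\kappa/\Omega_\kappa)$. Now \eqref{compare} yields $C_1>C_0$.
\end{proof}

\section{The symmetry breaking region-Proof of Theorem \ref{T2}}

Fix $N$, $a$ and $\sg$, and regard $C_0$ and $C_1$ as functions of $\ep>0$. Note that $\partial_\ep C_0=\frac12$. The key fact is that every crossing is transversal and has the same direction.

\begin{proposition}\label{p:cross}
If $C_1=C_0$ at some $\ep>0$, then $\partial_\ep C_1>\frac12$ there.
\end{proposition}

\begin{proof}
Write $C=C_1=\kappa+h$. By Theorem \ref{T3}(1), $K>0$ and $q^2\Theta<K^2$, so \eqref{Omega} applies. Let $L=\frac12\ln\tau$ and $\varrho=w\phi^2$, so that $\int\varrho=1$.

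\medskip
\textbf{Step 1: the symbol $\tau$.} We show that, for $\xi>0$:
\begin{enumerate}[(a)]
\item there is $\xi_0>0$ such that $\tau-\xi^2-\kappa^2$ has the sign of $\xi-\xi_0$;
\item $0\leq L'(\xi)\leq1/\xi$;
\item $\partial_\ep L>0$ at fixed $\xi$.
\end{enumerate}
Statement (a) follows from \eqref{tau} and $Q(0)<0$.

For (b), the derivative of $(z+q^2)(z+r^2)/\Delta$ in $z$ has numerator
\[
(M-q^2)z^2+2(K^2-q^2r^2)z+\big[(q^2+r^2)K^2-(2K+\ep^2)q^2r^2\big].
\]
The first two coefficients are positive because $q^2r^2<K^2<Mr^2$. Since $K^2>q^2\Theta$, the bracket is at least $q^2(K^2-2Kr^2+2r^4)\geq0$. So $\tau$ increases. The derivative of $(2z+\Theta)/\Delta$ has numerator $-2z^2-2\Theta z+2K^2-\Theta(M+r^2)$, which is negative. By \eqref{tau}, $\tau/z$ decreases. This proves (b).

For (c), observe that $\Delta/\ep^2=\big(\frac{z+M}\ep-\Lambda\big)^2+z$ and $\frac{z+M}\ep-\Lambda=\frac{z+K}\ep>0$. Hence $\partial_\ep(\Delta/\ep^2)<0$, and (c) follows from the first expression in \eqref{tau}.

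\medskip
\textbf{Step 2: monotonicity and phases.} We show that, for $\xi>0$,
\begin{equation}\label{phases}
0\leq\arg\Omega(\xi+ih)\leq\frac\pi2,\qquad|\arg\phi(\xi+ih)|<\frac\pi4,\qquad\varrho'(\xi)\leq0 .
\end{equation}
Here $\arg\Omega$ is the continuous branch vanishing on $\R$.

In the half-strip $\{\re\zeta>0,\ |\im\zeta|<h\}$ consider the harmonic functions
\[
u=\re\frac{\Omega'}\Omega,\qquad u_1=\re\Big(\frac1{\zeta-ih}+\frac1{\zeta+ih}\Big)\geq0 .
\]
Both vanish on the vertical side and at infinity. On the horizontal sides $u=L'$ and $u_1\geq1/\xi$. If $q>0$, then $u$ is bounded, and if $q=0$, then $u-u_1$ is bounded. So $u$ and $u_1-u$ are bounded below near the two corners. By (b) and the maximum principle, $0\leq u\leq u_1$. Therefore
\[
0\leq\arg\Omega(\xi+ih)=\int_0^hu(\xi+iy)\,dy\leq\int_0^hu_1(\xi+iy)\,dy=\arctan\frac\ep\xi .
\]

The bound on $\arg\phi$ follows from $\phi=CS(w\phi)$, since $w\phi>0$ and $|\arg\cosh(s+i\pi/4)|<\pi/4$ for real $s$.

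Finally, $u\geq0$ on $(0,\infty)$ means that $w$ is nonincreasing there. The nonnegative even functions that are nonincreasing on $(0,\infty)$ form a closed cone in $L^2$. It is preserved by multiplication by $\sqrt w$ and by convolution with the symmetric decreasing kernel of $S$, hence by $T$. For $f\neq0$ in the cone, $(CT)^jf$ converges to a positive multiple of $\sqrt w\,\phi$. So $\varrho$ is nonincreasing on $(0,\infty)$.

\medskip
\textbf{Step 3: a formula for the derivative.} For a function $f$ write $f^-(\zeta)=f(\zeta-i\ep)$. By Lemma \ref{l:T}(2) and \eqref{Sinv}, $\re\phi^-=C\phi/\Omega$ on $\R$. Thus
\begin{equation}\label{J}
\frac{\Omega\,\phi^-}\phi=C+iJ\quad\text{on }\R,
\end{equation}
where $J$ is real, smooth and odd. The function $\phi\phi^-$ is holomorphic on $0\leq\im\zeta\leq\ep$. Its real part is $C\varrho$ on both boundary lines, and it equals $|\phi|^2$ on the middle line. Hence
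\[
|\phi(\xi+ih)|^2=C\,(P*\varrho)(\xi).
\]

We now differentiate the eigenvalue in the variable $y=\xi/\ep$, in which the kernels of $S$ and of $P*{}$ do not depend on $\ep$. First order perturbation theory and the relation $\ln w=-P*L$ give
\[
\ep\,\partial_\ep C_1=C\int_\R\varrho\;P*\big(\xi L'+\ep\partial_\ep L\big)\,d\xi=\int_\R\big(\xi L'+\ep\partial_\ep L\big)|\phi(\xi+ih)|^2d\xi .
\]
The function $\xi L'+\ep\partial_\ep L$ is bounded, locally uniformly in $\ep$, which justifies differentiating under the convolution. By (c),
\begin{equation}\label{der1}
\ep\,\partial_\ep C_1>\int_\R\xi L'(\xi)\,|\phi(\xi+ih)|^2d\xi .
\end{equation}

Consider
\[
H(\zeta)=(\zeta-ih)\Big[\frac{\Omega'}\Omega\phi\phi^-+\phi(\phi^-)'-\phi'\phi^-\Big].
\]
It is holomorphic and exponentially decaying on $0\leq\im\zeta\leq h$; when $q=0$, the first factor removes the pole at $ih$. On $\im\zeta=h$ we have $\phi^-=\bar\phi$ and $(\phi^-)'=\overline{\phi'}$, so $\re H=\xi L'|\phi|^2$ there. On $\R$ the bracket equals $\varrho\,(\Omega\phi^-/\phi)'=i\varrho J'$, so $\re H=h\varrho J'$. By Cauchy's theorem, \eqref{der1} becomes
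\begin{equation}\label{der2}
\ep\,\partial_\ep C_1>h\int_\R\varrho J'\,d\xi=-h\int_\R\varrho'J\,d\xi .
\end{equation}
The integration by parts is legitimate because $\varrho J=\phi\im\phi^-$ and $\varrho J'$ decay exponentially.

\medskip
\textbf{Step 4: $J(\xi)>\xi$ for $\xi>0$.} We compare $\phi$ with $\gamma_\kappa$. By \eqref{shift} and the hypothesis $C=\kappa+h$,
\begin{equation}\label{J0}
\frac{\Omega_\kappa\,\gamma_\kappa^-}{\gamma_\kappa}=C+i\zeta .
\end{equation}
On $0\leq\im\zeta\leq h$ let $E=(\Omega/\Omega_\kappa)^{1/2}$, with the branch that is positive on $\R$, and form the Wronskian
\[
\Phi=E\,\gamma_\kappa\,\phi^--E^{-1}\phi\,\gamma_\kappa^- .
\]
It decays exponentially and satisfies $\Phi(-\bar\zeta)=\overline{\Phi(\zeta)}$. It is holomorphic on this closed strip, except when $q=0$ for a singularity $O(|\zeta-ih|^{-1/2})$, which does not affect the contour integrals below. By \eqref{J} and \eqref{J0},
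\begin{equation}\label{bottom}
\Phi(\xi)=i\,\nu(\xi)\big(J(\xi)-\xi\big)\quad\text{on }\R,\qquad\nu=\frac{\phi\gamma_\kappa}{\sqrt{\Omega\Omega_\kappa}}>0 .
\end{equation}

On $\im\zeta=h$ we have $\Phi=Z-|E|^{-2}\bar Z$, where $Z=E\gamma_\kappa\bar\phi$. So the even function $\chi(\xi)=\re\Phi(\xi+ih)$ equals
\[
\chi=\Bigg(1-\sqrt{\frac{\xi^2+\kappa^2}{\tau}}\Bigg)\re Z .
\]
On this line \eqref{J0} reads $\gamma_\kappa^2/\Omega_\kappa=|\gamma_\kappa|^2/(\kappa+i\xi)$, and $\gamma_\kappa\Omega_\kappa^{-1/2}$ is positive at $\xi=0$. Hence, for $\xi>0$,
\[
\arg Z=\frac12\arg\Omega-\arg\phi-\frac12\arctan\frac\xi\kappa\in\Big(-\frac\pi2,\frac\pi2\Big)
\]
by \eqref{phases}. Thus $\re Z>0$, and by (a) the function $\chi$ has the sign of $\xi-\xi_0$ on $(0,\infty)$. Moreover $\int_0^\infty\chi=0$, by Cauchy's theorem and \eqref{bottom}.

Fix $\xi_1>0$ and integrate $\Phi(\zeta)\coth\frac{\pi(\zeta-\xi_1)}\ep$ around the strip, passing above the pole $\xi_1$. By \eqref{bottom}, the principal value on $\R$ is purely imaginary, and the half residue contributes $-i\ep\Phi(\xi_1)$. Taking real parts gives
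\[
\ep\,\nu(\xi_1)\big(J(\xi_1)-\xi_1\big)=\int_\R\chi(\xi)\tanh\frac{\pi(\xi-\xi_1)}\ep\,d\xi=\int_0^\infty\chi(\xi)\big(G_1(\xi_0)-G_1(\xi)\big)\,d\xi,
\]
where
\[
G_1(\xi)=\frac{2\sinh(2\pi\xi_1/\ep)}{\cosh(2\pi\xi/\ep)+\cosh(2\pi\xi_1/\ep)} .
\]
Since $G_1$ is strictly decreasing on $(0,\infty)$, the last integrand is positive for $\xi\neq\xi_0$. Hence $J(\xi_1)>\xi_1$.

\medskip
\textbf{Step 5: conclusion.} By \eqref{der2}, \eqref{phases} and Step 4,
\[
\ep\,\partial_\ep C_1>-h\int_\R\xi\varrho'\,d\xi=h=\frac\ep2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $2q^2-M=(N/2-a)^2-N-1$. Under \eqref{hyp}, therefore, $q^2\Theta\geq Mr^2>K^2$, and (1) follows from Theorem \ref{T3}(1).

Assume now that $2q^2<M$, and fix $\sg$. At $\ep=0$, a profile $\varphi\in C_0^\infty(\R)$ of degree one has
\[
A=\int(\xi^2+p^2)(\xi^2+q^2)|\hat\varphi|^2,\qquad B=D=\int(\xi^2+M)|\hat\varphi|^2 .
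\]
Replacing $\varphi$ by $\varphi(\cdot/R)$ and letting $R\to\infty$, we see that $AB/D^2$ tends to
\[
\frac{p^2q^2}M=\kappa^2-\frac{n(M-2q^2)}M<\kappa^2 .
\]
Fix a profile for which $AB/D^2<\kappa^2$. This quotient is continuous in $\ep$, so $C_1<C_0$ for small $\ep$. By Proposition \ref{p:cross}, the smooth function $C_1-C_0$ of $\ep$ has at most one zero $\ep_\sg(a)$. It is negative before this zero and positive after it. If there is no zero, we put $\ep_\sg(a)=+\infty$. The stated alternative then holds with
\[
b_-(a)=a+1-\ep_{+1}(a),\qquad b_+(a)=a+1+\ep_{-1}(a).
\]

To decide whether $\ep_\sg(a)$ is finite, apply Theorem \ref{T3}(2) with $s_3=r$. As $\ep\to\infty$ we have $r=\ep-\Lambda+O(1/\ep)$, and both bounds equal $h+p+q+\Lambda+o(1)$. Hence
\[
C_1-C_0\longrightarrow(p+\Lambda)-(\kappa-q)\geq\frac{3n}{p+|\lambda|}-\frac n{\kappa+q}.
\]
Since $|\lambda|\leq q+1$ and $p\leq q+\sqrt{1+3n}\leq q+2\kappa$, we get
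\[
p+|\lambda|\leq2q+2\kappa+1\leq3(\kappa+q).
\]
The last inequality is strict unless $q=0$ and $n=1$. So the limit is positive unless $N=2$, $a=0$ and $\sg=-1$.

In that remaining case $p=2$, $q=0$, $C_0=1+h$, $m^2=h(2+h)+2$, and $1+2h<r<1+2h+\frac1{2(1+2h)}$. Thus $2-r+3h<C_0$, and
\[
h(2+h)(r-h)<h(2+h)(1+h)+\frac{h(2+h)}{2(1+2h)}<C_0m^2 .
\]
Both bounds in Theorem \ref{T3}(2) are below $C_0$. So $C_1<C_0$ for every $\ep$, and $b_+(0)=+\infty$.

The function $C_1-C_0$ is continuous in $(a,\ep)$ and has the sign of $\ep-\ep_\sg(a)$, so $\ep_\sg$ is continuous. Its analyticity for $a\neq\frac N2-1$ follows from Lemma \ref{l:T}(3), Proposition \ref{p:cross} and the implicit function theorem. At the edges of the strip, $C_1>C_0$ for every $\ep>0$ by (1). By continuity, $\ep_\sg(a)\to0$ there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For $b=-a-1$ we have $a-b+1=2\lambda+n-1$. Hence $K=(1-\lambda)(\lambda+n)$ and $r^2=(\lambda+n-1)^2+n$. Since $\Theta\geq2(\lambda+n-1)^2+2\geq(\lambda+n)^2$, we get $q^2\Theta\geq K^2$. Now apply Theorems \ref{T3}(1) and \ref{T1}.
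\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
For $a=0$ we have $\kappa=N/2$ and $A(\nabla u)=\int|\Delta u|^2$. The test fields of degree one used above are gradients of functions in $C_0^\infty(\R^N\setminus\{0\})$. So the equivalence follows from Theorems \ref{T1} and \ref{T2}. The value $b=1$ is covered by the computation at $\ep=0$ in the preceding proof.

Corollary \ref{c1} and its proof give $b_-(0)>-1$. For $b=0$, use Theorem \ref{T3}(2) with $s_3=p$. If $N=2$, it gives $C_1<\frac9{10}<\frac32=C_0$. If $N=3$, it gives $C_1<2=C_0$. Hence $b_-(0)<0$ in these dimensions. If $N=4$, then $q=1$, $K=3$ and $\Theta=3\ep^2+6$, so Theorem \ref{T3}(1) gives $C_1>C_0$ whenever $|1-b|\geq1$. The last assertion follows from $b_-(0)<0$ and $b_+(0)=+\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984), 259--275.
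\bibitem{CC} F. Catrina and D. G. Costa, \emph{Sharp weighted-norm inequalities for functions with compact support in $\R^N\setminus\{0\}$}, J. Differential Equations 246 (2009), 164--182.
\bibitem{CFL22} C. Cazacu, J. Flynn and N. Lam, \emph{Sharp second order uncertainty principles}, J. Funct. Anal. 283 (2022); arXiv:2012.12667.
\bibitem{CFL23} C. Cazacu, J. Flynn and N. Lam, \emph{Caffarelli-Kohn-Nirenberg inequalities for curl-free vector fields and second order derivatives}, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 118; arXiv:2111.15067.
\bibitem{DEL} J. Dolbeault, M. J. Esteban and M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016), 397--440.
\bibitem{DN} A. T. Duong and V. H. Nguyen, \emph{The weighted $L^2$-Caffarelli-Kohn-Nirenberg inequalities for the curl-free vector fields and second order derivatives: the sharp constants and stability estimates}, arXiv:2606.25692.
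\bibitem{FS} V. Felli and M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations 191 (2003), 121--142.
\bibitem{HT} N. Hamamoto and F. Takahashi, \emph{Sharp Hardy-Leray and Rellich-Leray inequalities for curl-free vector fields}, Math. Ann. 379 (2021), 719--742.
\bibitem{HY1} X. Huang and D. Ye, \emph{On sharp Heisenberg uncertainty principle and the stability}, arXiv:2510.00453.
\bibitem{HY2} X. Huang and D. Ye, \emph{Sharp low-dimensional constants in the second-order hydrogen Heisenberg uncertainty principle via Jacobi chains}, arXiv:2611.16353.
\bibitem{JS} M. Jleli and B. Samet, \emph{The sharp constant in the second-order hydrogen uncertainty principle: spectral characterization and quantitative approximation}, arXiv:2610.34916.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
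\bibitem{LS} A. Laptev and L. Schimmer, \emph{A sharp Lieb-Thirring inequality for functional difference operators}, arXiv:2109.05465.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.
\end{thebibliography}

\end{document}
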